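\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newcommand{\Lip}{\operatorname{Lip}_1}
\newcommand{\izero}{\textup{i$_0$)}}
\newcommand{\iiizero}{\textup{iii$_0$)}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{(max,+)-isomorphisms of sup-stable function spaces:\\ a short proof, one pair of points at a time}
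\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aubin-Frankowski and Gaubert gave two criteria for a (max,+)-isomorphism between sup-stable function spaces to have the form $Jf=g+f\circ\phi$ with $\phi$ bijective. We give a short proof of their theorem by reading all its conditions at a single pair of points, where they are joined by three one-line implications. The argument also reveals that the two criteria, as printed, each lack a surjectivity clause. We prove the theorem with these clauses restored, show by a three-point example that they are needed, and determine exactly the spaces for which they can be omitted. The same lemma describes the isomorphisms between spaces of $1$-Lipschitz functions for all complete weak metrics, without horofunctions.

\medskip
\noindent MSC classes: 15A80, 06A15, 46E05.
\end{abstract}

\paragraph{Context.} A theorem of Banach--Stone type asserts that an isomorphism between two function spaces comes from a map between the underlying sets. Aubin-Frankowski and Gaubert \cite{AG} proposed a common setting for such theorems in (max,+) analysis, covering lower semicontinuous, $1$-Lipschitz and $c$-convex functions. They attach to each point $x$ the greatest function $e_x$ of the space that vanishes at $x$. Their main theorem \cite[Theorems 1 and 21]{AG} recognizes the isomorphisms that come from a bijection of points by their action on the $e_x$. Our purpose is to simplify its proof.

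\paragraph{Main results.} We prove the following statement, whose terms are defined in Section~\ref{sec:prelim}.

\begin{Theorem}[Main theorem on (max,+)-isomorphisms]\label{thm:main}
Let $\F\subset\Rb^\Y$ and $\G\subset\Rb^\X$ be proper and separating complete subspaces, and let $J:\F\to\G$ be a (max,+)-isomorphism. Set
\[
e_x=\sup\{u\in\G\mid u(x)\le0\},\qquad e'_y=\sup\{v\in\F\mid v(y)\le0\},
\]
and $\Delta(x,y)=Je'_y(x)+J^{-1}e_x(y)$. The following are equivalent:
\begin{enumerate}[label=\textup{\roman*)},itemsep=0pt]
\item for each $y\in\Y$, we have $Je'_y=e_x+\la$ for some $x\in\X$ and $\la\in\R$ \textup{[}and every $x\in\X$ occurs in this way\textup{]};
\item there are a function $g:\X\to\R$ and a bijection $\phi:\X\to\Y$ such that
\begin{equation}\label{eq:form}
Jf(x)=g(x)+f(\phi(x))\qquad(f\in\F,\ x\in\X);
\end{equation}
\item for each $x\in\X$, the infimum $\inf_{y\in\Y}\Delta(x,y)$ equals $0$ and is attained at a unique point $\phi(x)$ \textup{[}and every $y\in\Y$ occurs in this way\textup{]}.
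\end{enumerate}
In this case the pair $(g,\phi)$ is unique, and
\begin{equation}\label{eq:stable}
g+f\circ\phi\in\G\ \text{ for all } f\in\F,\qquad (h-g)\circ\phi^{-1}\in\F\ \text{ for all } h\in\G.
\end{equation}
Conversely, if $g:\X\to\R$ and a bijection $\phi:\X\to\Y$ satisfy \eqref{eq:stable}, then \eqref{eq:form} defines a (max,+)-isomorphism from $\F$ onto $\G$.
\end{Theorem}

The two bracketed clauses are absent from \cite{AG}. Write \izero{} and \iiizero{} for the conditions without them. \emph{Neither \izero{} nor \iiizero{} implies} ii), as Example~\ref{ex:three} shows, so the statement had to be corrected. We still treat the printed conditions in full. Table~\ref{tab} gives the exact meaning of each, and Proposition~\ref{prop:redundant} identifies the spaces for which each does imply ii). The correction does not affect the applications in \cite{AG}.

\begin{table}[ht]
\centering
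\caption{What each condition says about $J$ (Corollary~\ref{cor:onesided})}\label{tab}
\smallskip
\begin{tabular}{c|c|c}
Condition & Equivalent formula & Reparametrization\\ \hline
\izero & $J^{-1}h=g'+h\circ\psi$ & $\psi:\Y\to\X$ injective\\
\iiizero & $Jf=g+f\circ\phi$ & $\phi:\X\to\Y$ injective\\
\izero{} and \iiizero & $Jf=g+f\circ\phi$ & $\phi:\X\to\Y$ bijective
\end{tabular}
\end{table}

The idea is to fix one pair $(x,y)$ before constructing any map. We call the pair \emph{linked} if $Jf(x)$ and $f(y)$ differ by a real constant independent of $f$. Lemma~\ref{lem:link} expresses this in three ways, and each of i), ii), iii) then says that every point of $\X$ and of $\Y$ is linked to some point.

\paragraph{Related work.} The only earlier proof that we know of is the one in \cite{AG}. It treats four implications separately. It relies on the commutation of $J$ with arbitrary suprema, on a lemma showing that distinct $e_x$ are not translates of one another, and, for iii), on an expansion of $\Delta$ as a supremum over pairs of functions. We use none of these. We do take from \cite{AG} the functions $e_x$, the quantity $\Delta$, and the inequality $u\le e_x+u(x)$, which already drives the passage from i) to ii) there.

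Our only tool is this inequality, written as the equivalence \eqref{eq:res}. In that form it is a standard fact of residuation theory, underlying the representation of (max,+)-linear forms by Litvinov, Maslov and Shpiz \cite{LMS} and by Cohen, Gaubert and Quadrat \cite{CGQ}. The last step of Lemma~\ref{lem:link} is the argument of \cite[Section 3.3]{CGQ} for the definiteness of Hilbert's projective metric. From the viewpoint of Lawvere \cite{Lawvere}, \eqref{eq:res} is a Yoneda lemma; see \cite{Fujii,GJST} for its tropical versions. What we add is the reduction of the whole theorem to one pair of points, and the resulting correction.

For $1$-Lipschitz functions, isomorphisms that preserve convex combinations were described in \cite{CJ}, and those that commute with constants in \cite{AG}, by means of Busemann points. We follow instead the idea of Lawvere's description of the Cauchy completion \cite{Lawvere}. None of the cited results is needed in our proofs.

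\paragraph{Structure of the article.} Section~\ref{sec:prelim} fixes the definitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and nothing after that is needed for it. Section~\ref{sec:onesided} examines the bracketed clauses. Section~\ref{sec:specific} treats spaces containing the indicator functions of points, then spaces of $1$-Lipschitz functions.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation:} The sets $\X$ and $\Y$ are nonempty, and $\Rb=[-\infty,+\infty]$. Inequalities, suprema and infima of functions are pointwise. In the sum defining $\Delta$, the value $+\infty$ is absorbing.

\begin{Definition}
A set $\G\subset\Rb^\X$ is a \emph{complete subspace} if it is closed under arbitrary suprema and under adding real constants. It is \emph{proper} if at each point some $u\in\G$ is finite. It is \emph{separating} if, for $x\ne x'$, no $c\in\R$ satisfies $u(x)=u(x')+c$ for all $u\in\G$.
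\end{Definition}

In \cite[Assumption 1]{AG}, separation asks for two functions that are finite at $x$ and $x'$ and have different increments between these points. This implies our condition.

\begin{Definition}
A \emph{(max,+)-isomorphism} is a bijection $J:\F\to\G$ such that $J(\sup(f,f'))=\sup(Jf,Jf')$ and $J(f+\la)=Jf+\la$ for all $f,f'\in\F$ and $\la\in\R$.
\end{Definition}

The inverse of such a map is again one. Since $f\le f'$ means $\sup(f,f')=f'$, we have $f\le f'$ if and only if $Jf\le Jf'$.

Let $\G$ be a proper complete subspace. Then $e_x\in\G$. Also $e_x(x)=0$, since $u-u(x)$ enters the supremum whenever $u(x)$ is finite. Hence
\begin{equation}\label{eq:res}
u(x)\le t\iff u\le e_x+t\qquad(u\in\G,\ t\in\R),
\end{equation}
by the definition of $e_x$ in one direction, and by evaluation at $x$ in the other. The same holds for $e'_y$ in $\F$.

\section{Results on general spaces}\label{sec:general}

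Throughout this section, $\F$, $\G$ and $J$ are as in Theorem~\ref{thm:main}.

\subsection{Linked points and the proof of the main theorem}\label{sec:proof}

\begin{Lemma}\label{lem:link}
For $x\in\X$, $y\in\Y$ and $\la\in\R$, the following are equivalent:
\begin{enumerate}[label=\textup{\alph*)},itemsep=0pt]
\item $Je'_y=e_x+\la$;
\item $Jf(x)=\la+f(y)$ for all $f\in\F$;
\item $Je'_y(x)\le\la$ and $J^{-1}e_x(y)\le-\la$.
\end{enumerate}
Both inequalities in \textup{c)} are then equalities.
\end{Lemma}

\begin{proof}
a)$\Rightarrow$b) By \eqref{eq:res}, for all $t\in\R$,
\[
f(y)\le t\iff f\le e'_y+t\iff Jf\le e_x+\la+t\iff Jf(x)\le\la+t.
\]

b)$\Rightarrow$c) Take $f=e'_y$, then $f=J^{-1}e_x$. This gives c) with equalities.

c)$\Rightarrow$a) By \eqref{eq:res}, $Je'_y\le e_x+\la$ and $J^{-1}e_x\le e'_y-\la$. Apply $J$ to the latter.
\end{proof}

We say that $x$ and $y$ are \emph{linked} if these conditions hold for some $\la\in\R$.

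\begin{proof}[Proof of Theorem~\ref{thm:main}]
By b), each $x$ is linked to at most one $y$, because $\F$ is separating, and each $y$ to at most one $x$, because $\G=J\F$ is separating. If $\Delta(x,y)\le0$, then c) holds for some real $\la$, and c) forces $\Delta(x,y)=0$. So $\Delta$ is nonnegative and vanishes exactly at the linked pairs.

Read i) through a), ii) through b), and iii) through the zeros of $\Delta$. All three say the same thing: \emph{every point of $\X$ and every point of $\Y$ is linked}, that is, the linked pairs form the graph of a bijection $\phi:\X\to\Y$. In \eqref{eq:form}, $\phi(x)$ must be the point linked to $x$, and $g(x)=Je'_{\phi(x)}(x)$, which gives uniqueness.

Finally, for any real-valued $g$ and bijective $\phi$, the map $f\mapsto g+f\circ\phi$ from $\Rb^\Y$ to $\Rb^\X$ commutes with suprema and constants, and has inverse $h\mapsto(h-g)\circ\phi^{-1}$. Condition \eqref{eq:stable} says precisely that it maps $\F$ onto $\G$.
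\end{proof}

\begin{Remark}[Infinite values]\label{rmk:infinite}
In \cite{AG}, condition i) is written for $J(e'_y+\la')$, and $\la,\la'$ may be infinite. This changes nothing. A function $u$ takes a finite value if and only if $u\neq u+1$, a property preserved by $J$ and $J^{-1}$, so $\la$ is real when $\la'$ is. Infinite $\la'$ stand there for the constant functions $\pm\infty$. These are the greatest and least elements of both spaces, so $J$ preserves them.

Under \cite[Assumption 1]{AG}, our convention for $\Delta$ has no effect on iii) either. With any convention, a zero $y_0$ of $\Delta(x,\cdot)$ is linked to $x$. The two terms of $\Delta(x,y)$ are then $e'_y(y_0)+\la$ and $e'_{y_0}(y)-\la$. Neither is $-\infty$, since some function of $\F$ is finite at both $y$ and $y_0$.
\end{Remark}

\subsection{The surjectivity clauses}\label{sec:onesided}

The proof above also gives the meaning of the conditions printed in \cite{AG}.

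\begin{Corollary}\label{cor:onesided}
Condition \izero{} holds if and only if $J^{-1}h=g'+h\circ\psi$ on $\G$, for some $g':\Y\to\R$ and some injection $\psi:\Y\to\X$. Condition \iiizero{} holds if and only if \eqref{eq:form} holds for some $g:\X\to\R$ and some injection $\phi:\X\to\Y$, that is, if and only if $J^{-1}$ satisfies \izero. Condition \textup{ii)} is the conjunction of \izero{} and \iiizero.
\end{Corollary}

\begin{proof}
Condition \izero{} says that every $y$ is linked, and \iiizero{} that every $x$ is linked. Apply Lemma~\ref{lem:link}~b), recalling that no point has two links.
\end{proof}

\begin{Example}[The clauses cannot be dropped]\label{ex:three}
Let $\Y=\{1,2\}$, $\X=\{1,2,3\}$, $\F=\Rb^2$, and
\[
J(s,t)=(s,t,\max(s,t)),\qquad \G=J\F.
\]
Then $J$ is a (max,+)-isomorphism between complete subspaces. The vectors $(0,0)$, $(1,0)$, $(0,1)$ and their images show that both spaces are proper and separating, also in the sense of \cite{AG}. We have
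\[
Je'_1=(0,+\infty,+\infty)=e_1,\qquad Je'_2=(+\infty,0,+\infty)=e_2.
\]
So $J$ satisfies \izero{} and $J^{-1}$ satisfies \iiizero. Neither satisfies ii), as there is no bijection between $\X$ and $\Y$. The device of appending the maximum of two coordinates appears, for another purpose, in \cite[Remark 22]{AG}.

Assuming $\F=\G$ does not help. Let $\X=(\mathbb Z\times\{1,2\})\cup(\mathbb Z_{\ge0}\times\{3\})$, and let $\G$ consist of the $u\in\Rb^\X$ such that $u(n,3)=\max(u(n,1),u(n,2))$ for all $n\ge0$. This complete subspace is proper and separating as before, and its elements are freely determined by their values on $\mathbb Z\times\{1,2\}$. Hence the shift $\phi(n,k)=(n+1,k)$ induces a (max,+)-automorphism $Jf=f\circ\phi$. As $\phi$ is injective and misses $(0,3)$, the map $J$ satisfies \iiizero, its inverse satisfies \izero, and neither satisfies ii).
\end{Example}

In the proof of \cite[Theorem 21]{AG}, the bracketed clause of i) is used without justification to obtain surjectivity, and the passage from iii) to ii) does not check that $\phi$ is onto. The applications \cite[Corollary 23, Theorems 27 and 33]{AG} place the same hypotheses on both spaces. An argument giving \izero{} for $J$ thus gives it for $J^{-1}$ too, which suffices by Corollary~\ref{cor:onesided}.

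The third coordinate in Example~\ref{ex:three} is determined by the others, and this is the only obstruction. Call $x_0\in\X$ \emph{redundant} for $\G$ if any two functions of $\G$ that agree outside $x_0$ are equal.

\begin{Proposition}\label{prop:redundant}
For a given $\G$, condition \izero{} implies \textup{ii)} for all $(\Y,\F,J)$ if and only if $\G$ has no redundant point. For a given $\F$, condition \iiizero{} implies \textup{ii)} for all $(\X,\G,J)$ if and only if $\F$ has no redundant point.
\end{Proposition}

\begin{proof}
If \izero{} holds and ii) fails, some $x_0\in\X$ is not linked. Then $J^{-1}h=g'+h\circ\psi$ does not involve $h(x_0)$, so $x_0$ is redundant by injectivity of $J^{-1}$.

Conversely, let $x_0$ be redundant. The set $\Y=\X\setminus\{x_0\}$ is nonempty, since $e_{x_0}\ne e_{x_0}+1$. Restriction to $\Y$ is a (max,+)-isomorphism from $\G$ onto a proper and separating complete subspace $\F$. For its inverse $J$, every $y\in\Y$ is linked to itself, and so none is linked to $x_0$. Thus \izero{} holds and ii) fails.

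The second assertion is the first one applied to $J^{-1}$.
\end{proof}

\section{(max,+)-isomorphisms of specific spaces}\label{sec:specific}

To apply Theorem~\ref{thm:main}, we must find a link for every point. When the hypotheses on $\F$ and $\G$ are the same, it is enough to do so on one side, since $J$ can be replaced by $J^{-1}$.

\subsection{Indicator functions}

Let $\delta^\top_x$ be the function equal to $0$ at $x$ and to $+\infty$ elsewhere. The next statement is \cite[Corollary 23]{AG}.

\begin{Corollary}
In the setting of Theorem~\ref{thm:main}, suppose that $\G$ contains every $\delta^\top_x$ and $\F$ every $\delta^\top_y$. Then \textup{ii)} holds.
\end{Corollary}

\begin{proof}
Fix $y$, and note that $e'_y=\delta^\top_y$. By Remark~\ref{rmk:infinite}, $Je'_y$ takes a finite value $\la$ at some $x$, and $J^{-1}e_x$ takes a finite value as well. By \eqref{eq:res}, $\delta^\top_y\le J^{-1}e_x+\la$. So $J^{-1}e_x$ equals $+\infty$ outside $y$ and is finite at $y$. It is thus a translate of $e'_y$, and $y$ is linked to $x$.
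\end{proof}

\subsection{Cauchy sequences and 1-Lipschitz functions}

As in \cite{AG}, a \emph{weak metric} on $\X$ is a map $\delta:\X\times\X\to\R$ that satisfies the triangle inequality and for which $\delta_s(x,x')=\delta(x,x')+\delta(x',x)$ is a metric. We call it \emph{complete} if $\delta_s$ is. Let $\Lip(\X)$ be the set of $u:\X\to\R$ such that $u(x)\le\delta(x,x')+u(x')$ for all $x,x'$.

\begin{Theorem}[(max,+)-isomorphisms for complete weak metrics]\label{thm:lip}
Let $\delta$ and $\delta'$ be complete weak metrics on $\X$ and $\Y$. The (max,+)-isomorphisms from $\Lip(\Y)$ onto $\Lip(\X)$ are exactly the maps $f\mapsto g+f\circ\phi$, where $g:\X\to\R$ and the bijection $\phi:\X\to\Y$ satisfy
\begin{equation}\label{eq:isom}
\delta(x,x')=g(x)-g(x')+\delta'(\phi(x),\phi(x'))\qquad(x,x'\in\X).
\end{equation}
If $\delta$ and $\delta'$ are symmetric, then $g$ is constant and $\phi$ is an isometry.
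\end{Theorem}

This representation is obtained in \cite[Theorem 33]{AG} when each weak metric either has compact closed balls or is symmetric and complete. Both cases are covered here. By \eqref{eq:isom}, the function $g$ is itself $1$-Lipschitz exactly when $\delta'\ge0$.

\begin{proof}
Let $\G$ be $\Lip(\X)$ together with the constants $\pm\infty$. It is a proper complete subspace, closed under arbitrary infima, and $e_x=\delta(\cdot,x)$. It is separating, since testing $u(x)=u(x')+c$ on $e_x$ and $e_{x'}$ gives $\delta_s(x,x')=0$. Define $\F$ likewise, and extend a given isomorphism $J$ by $J(\pm\infty)=\pm\infty$.

Fix $x$. Set $f=J^{-1}e_x$ and $k(y)=Je'_y(x)$. These functions are real-valued, and $\Delta(x,\cdot)=k+f$. We have $f=\inf_y(e'_y+f(y))$. Being an order isomorphism, $J$ preserves greatest lower bounds, so $e_x=\inf_y(Je'_y+f(y))$. Evaluating at $x$ gives $\inf_y\Delta(x,y)=0$.

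We claim that, for all $y,z\in\Y$,
\begin{equation}\label{eq:cauchy}
\Delta(x,y)-\Delta(x,z)\le\delta'_s(y,z)\le\Delta(x,y)+\Delta(x,z).
\end{equation}
Applying $J$ to $e'_y\le e'_z+\delta'(z,y)$ gives $k(y)\le k(z)+\delta'(z,y)$. Adding $f(y)\le f(z)+\delta'(y,z)$ proves the first inequality. Next, \eqref{eq:res} gives $Je'_y\le e_x+k(y)$, hence $e'_y\le f+k(y)$, and so $\delta'(z,y)\le f(z)+k(y)$. Exchanging $y$ and $z$ and adding proves the second.

By the second inequality, a minimizing sequence of $\Delta(x,\cdot)$ is Cauchy. By the first, its limit is a zero of $\Delta(x,\cdot)$. So every $x$ is linked, and by symmetry so is every $y$. Theorem~\ref{thm:main} yields $g$ and $\phi$, and evaluating $Je'_{\phi(x')}=e_{x'}+g(x')$ at $x$ yields \eqref{eq:isom}. For symmetric metrics, exchanging $x$ and $x'$ in \eqref{eq:isom} shows that $g(x)=g(x')$.

Conversely, under \eqref{eq:isom}, a function $v:\Y\to\R$ belongs to $\Lip(\Y)$ if and only if $g+v\circ\phi$ belongs to $\Lip(\X)$, so \eqref{eq:stable} holds.
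\end{proof}

\begin{thebibliography}{GJST26}

\bibitem[AG24]{AG}
P.-C. Aubin-Frankowski and S.~Gaubert.
Order isomorphisms of sup-stable function spaces: continuous, Lipschitz, c-convex, and beyond.
arXiv:2404.06857, 2024. Statement numbers refer to the revised version.

\bibitem[CGQ04]{CGQ}
G.~Cohen, S.~Gaubert, and J.-P. Quadrat.
Duality and separation theorems in idempotent semimodules.
\emph{Linear Algebra Appl.}, 379:395--422, 2004. arXiv:math/0212294.

\bibitem[CJ17]{CJ}
J.~Cabello S\'anchez and J.~A. Jaramillo.
A functional representation of almost isometries.
\emph{J. Math. Anal. Appl.}, 445:1243--1257, 2017.

\bibitem[Fuj19]{Fujii}
S.~Fujii.
Enriched categories and tropical mathematics.
arXiv:1909.07620, 2019.

\bibitem[GJST26]{GJST}
J.~L. Gastaldi, S.~Jarvis, T.~Seiller, and J.~Terilla.
Projective metric geometry of tropical nuclei: gap matrices, event loci, and order chambers.
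arXiv:2601.07900, 2026.

\bibitem[Law73]{Lawvere}
F.~W. Lawvere.
Metric spaces, generalized logic, and closed categories.
\emph{Rend. Sem. Mat. Fis. Milano}, 43:135--166, 1973.

\bibitem[LMS01]{LMS}
G.~L. Litvinov, V.~P. Maslov, and G.~B. Shpiz.
Idempotent functional analysis: an algebraic approach.
\emph{Math. Notes}, 69:696--729, 2001. arXiv:math/0009128.

\end{thebibliography}

\end{document}
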